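\documentclass[12pt,aps,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Exact scaling properties of the specific heat of superfluids confined in pores of arbitrary cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how the finite-size scaling function of the specific heat of a superfluid in a long pore depends on the cross section and on the boundary conditions. For an arbitrary smooth cross section we obtain its expansion for large scaling argument, on both sides of $T_\lambda$, through two orders beyond the surface term. Both terms are expressed exactly through properties of the bulk and of a single flat wall. The second is a pure $t^{-2}$ law whose amplitude changes at $T_\lambda$ by a known amount. We also derive exact sum rules for the whole function, peak included. For square bars the first moment of its nonlocal part is $0.71887$ with periodic and $0.22076$ with Dirichlet boundary conditions. Finally, a two-loop calculation in three dimensions gives the leading difference between square and circular pores above $T_\lambda$.
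\end{abstract}

\maketitle

The specific heat $c$ of bulk liquid $^4$He has a cusp at the superfluid transition temperature $T_\lambda$. Its exponent is $\alpha=2-3\nu$, where $\nu=0.6717(1)$ is the exponent of the correlation length \cite{CHPV}. In a container of width $H$ the cusp is rounded, and finite-size scaling \cite{FB} describes the rounding by
\begin{equation}
c(t,H)=c(t_0,\infty)+H^{\alpha/\nu}f_1(x),\qquad x=tH^{1/\nu}.
\end{equation}
Here $t=T/T_\lambda-1$, and $t_0>0$ solves $\xi(t_0)=H$. We write $\xi=\xi_0|t|^{-\nu}$ on both sides of the transition, with the high-temperature amplitude $\xi_0$, and set $y=H/\xi=|x|^\nu/\xi_0$. The function $f_1$ differs only by bulk terms from
\begin{equation}
\Delta f(x)=H^{-\alpha/\nu}\,[c(t,H)-c(t,\infty)],
\end{equation}
which contains all the dependence on geometry and boundary conditions.

For films this function has been calculated by renormalization group methods \cite{RG} and by Monte Carlo simulation \cite{SM95,NM,HAS1}. For pores the standard theoretical result is that of Schultka and Manousakis \cite{SM}. They simulated the XY model on $H\times H\times 5H$ lattices with $H\le 32$, using periodic and Dirichlet-like walls, and compared these square bars with measurements on cylindrical pores. They named the geometry as one possible cause of the remaining discrepancy. Later experiments used both cylindrical \cite{LCS} and square channels and looked for surface and edge contributions \cite{KMG}.

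Less is known analytically. Scaling dictates the general form of the surface, edge and curvature terms, including the possibility of logarithms \cite{PRIV}, but it does not give their amplitudes. Curvature amplitudes have been calculated to first order in $\epsilon=4-d$ for polymers, i.e.\ for the zero-component model \cite{HED}. We are not aware of a nonperturbative determination of these terms for helium pores.

In this paper we show that, for any smooth, simply connected cross section with area $A$, perimeter $P$ and boundary curvature $\kappa$,
\begin{equation}
x^2\Delta f(x)=\frac{HP}{A}\,Q_s^\pm y^2+\frac{2\pi H^2}{A}\,Q_\kappa^\pm y
+\frac{\pi\nu}{64}\,(C_D-C_\pm)\frac{H^3}{A}\oint\kappa^2dl
+O\!\left(\frac{\ln y}{y}\right)
\label{main}
\end{equation}
as $x\to\pm\infty$. The specific heat is per unit volume and in units of $k_B$, and $Q_s^\pm$ are the surface amplitudes familiar from films. The other coefficients are
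\begin{gather}
Q_\kappa^\pm=(1-\nu)\,\xi\left\{-\frac{t}{2}\int_0^\infty z\,[{\cal E}(z)-{\cal E}_b]\,dz
+\frac{t^2}{12\nu}\int r^2\,\Gamma(r)\,d^3r\right\},
\label{Qk}\\
C_+=0,\qquad C_-=\frac{5}{8\pi^2}.
\label{Cpm}
\end{gather}
Here ${\cal E}(z)$ is the energy density at distance $z$ from a flat wall, ${\cal E}_b$ is its bulk value, and $\Gamma$ is the bulk energy correlation function. The number $C_D$ is the amplitude of the pressure correlations on a flat wall at $T_\lambda$. Thus no information about the pore other than $A$, $P$ and $\oint\kappa^2dl$ is needed to this order. We also obtain parameter-free sum rules for the functions simulated in Ref.~\cite{SM}, and we evaluate the curvature and edge amplitudes perturbatively.

We describe the superfluid by the XY model with free boundaries, or by the two-component Landau-Ginzburg functional
\begin{equation}
\frac{{\cal H}}{k_BT}=\int d^dr\left[\frac12(\nabla\vec\phi)^2+\frac{\tau}{2}\vec\phi^{\,2}
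+\frac{u}{24}(\vec\phi^{\,2})^2\right]
\label{LG}
\end{equation}
with $\vec\phi=0$ on the walls. Free walls and the staggered walls of Ref.~\cite{SM} give the same film scaling function within numerical accuracy \cite{NM}. Our universal amplitudes do not depend on the normalization of $t$, so in Eq.~(\ref{LG}) we put $\tau-\tau_c=t$.

We rely on two standard properties of the scaling limit.
\begin{enumerate}
\item[(i)] The critical point and its Dirichlet (ordinary) wall are conformally invariant, and $t$ is a local field of dimension $1/\nu$.
\item[(ii)] On scales much larger than $\xi$ nothing fluctuates for $t>0$, and only the phase $\theta$ of the order parameter fluctuates for $t<0$. All other degrees of freedom contribute a local functional with a gradient expansion, which may be differentiated term by term.
\end{enumerate}
We call a result exact when it follows from these properties without any expansion in $u$ or $\epsilon$. The properties themselves are assumed and are not proved here for the lattice model.

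Let $F=-\ln Z$, and let ${\cal F}$ be $F$ per unit length of an infinitely long pore. In the scaling limit $c=-\partial_t^2{\cal F}/A$. For $y\gg1$, property (ii) gives
\begin{equation}
{\cal F}=A\Phi_b+P\Phi_s+\Phi_\kappa\oint\kappa\,dl+\Phi_{\kappa\kappa}\oint\kappa^2dl+{\cal F}_G+\cdots,
\label{local}
\end{equation}
where the coefficients do not depend on the shape and $\oint\kappa\,dl=2\pi$. The nonlocal term ${\cal F}_G$ comes from the phase and is present only for $t<0$. For a square bar the curvature terms are replaced by four edge terms $\Phi_e$, and there are no further local terms. With periodic boundary conditions the only local term is $A\Phi_b$. The singular parts scale as $\Phi_b\propto\xi^{-3}$, $\Phi_s\propto\xi^{-2}$ and $\Phi_\kappa,\Phi_e\propto\xi^{-1}$. We define universal amplitudes by
\begin{equation}
-t^2\Phi_s''=Q_s^\pm\xi^{-2},\qquad
-t^2\Phi_\kappa''=Q_\kappa^\pm\xi^{-1},\qquad
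-t^2\Phi_e''=Q_e^\pm\xi^{-1}.
\label{Qdef}
\end{equation}

We begin with ${\cal F}_G$, using the effective theory of the Goldstone mode \cite{HL}. Let $\Upsilon\propto\xi^{-1}$ be the helicity modulus divided by $k_BT$. In terms of $\chi=\Upsilon^{1/2}\theta$ the leading functional is $\frac12\int(\nabla\chi)^2$, which does not contain $t$. The walls are invariant under $\chi\to\pm\chi+{\rm const}$, so $\chi$ obeys Neumann boundary conditions.

The leading correction allowed on a wall is $\xi(\nabla_\parallel\chi)^2$, which changes ${\cal F}_G$ at relative order $1/y$. In the bulk, quadratic terms with more derivatives can be removed by redefining $\chi$. The leading bulk correction is therefore $\xi^3(\nabla\chi)^4$, of relative order $1/y^3$. Vortex lines that cross the pore have a weight exponentially small in $y$. Hence, to leading order,
\begin{equation}
{\cal F}_G=-\frac12\int_{\xi^2}^\infty\frac{ds}{s}\,(4\pi s)^{-1/2}\,{\rm Tr}\,e^{s\nabla_\perp^2},
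\label{heat}
\end{equation}
where $\nabla_\perp^2$ is the Laplacian of the cross section. The dependence on the lower limit is local, and we absorb it into the coefficients $\Phi$.

For a square of side $H$ the trace is the square of
\begin{equation}
\frac{H}{\sqrt{4\pi s}}\sum_{n=-\infty}^{\infty}e^{-n^2H^2/4s}
\qquad\text{or}\qquad
\frac12+\frac{H}{\sqrt{4\pi s}}\sum_{n=-\infty}^{\infty}e^{-n^2H^2/s},
\end{equation}
for periodic and Neumann conditions, respectively. The terms without an exponential are local. Integrating the others gives ${\cal F}_G=-E/H$, with the free-field Casimir constants \cite{AW}
\begin{equation}
E_{\rm per}=\frac{\Sigma}{4\pi}=0.71887,\qquad
E_{\rm wall}=\frac{\Sigma}{32\pi}+\frac{\pi}{24}=0.22076.
\label{E}
\end{equation}
Here $\Sigma=\sum(n_1^2+n_2^2)^{-3/2}=9.03362$, summed over nonzero integer pairs. For a periodic film the corresponding free energy per volume is $-E_{\rm film}/H^3$, with $E_{\rm film}=\zeta(3)/2\pi=0.19131$.

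Being independent of $t$, these terms do not appear in the tails of the specific heat. They do constrain its integral. Let $\Theta(x)/H$ be what remains of ${\cal F}$ for a square bar after the local terms are subtracted, at any value of $x$, and put $g=-\Theta''$. With periodic boundary conditions $g=\Delta f$. With Dirichlet walls
\begin{equation}
g(x)=\Delta f(x)-\frac{4Q_s^\pm y^2+4Q_e^\pm y}{x^2}.
\label{square}
\end{equation}

By the preceding estimates, $\Theta\to0$ exponentially as $x\to+\infty$, and $\Theta\to-E$ as a power as $x\to-\infty$. In both limits $x\Theta'\to0$. At $x=0$ the full free energy is smooth, and the subtracted terms are no more singular than $|x|^\nu$. Therefore $\Theta-x\Theta'$ is continuous there. Its derivative is $xg$, so
\begin{equation}
\int_{-\infty}^\infty x\,g(x)\,dx=
\begin{cases}
E_{\rm per} & \text{for periodic bars},\\
E_{\rm wall} & \text{for bars with Dirichlet walls}.
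\end{cases}
\label{sum1}
\end{equation}
The integral converges absolutely and contains no nonuniversal scale factor. In the periodic case only $|x|^{3\nu}$ has been subtracted, so $\Theta'$ is continuous as well, and
\begin{equation}
\int_{-\infty}^\infty\Delta f(x)\,dx=0.
\label{sum0}
\end{equation}
The closest earlier use of this thermodynamic relation is that of Hasenbusch \cite{HAS2}, who integrated film data numerically to obtain the Casimir force.

Periodic films obey the same two rules, with $E_{\rm film}$ in Eq.~(\ref{sum1}). The difference between the bar and film functions thus has zero integral and first moment $0.52756$, so the two curves must cross. The stronger suppression in bars seen in Ref.~\cite{SM} cannot hold at all $x$.

We can also compare the low-temperature tails of these two curves. The matrix $M_{ij}=\langle\partial_i\chi\,\partial_j\chi\rangle$, with its bulk value subtracted, is the image sum
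\begin{equation}
M_{ij}=\sum_{{\bf n}\ne0}\frac{\delta_{ij}-3n_in_j/|{\bf n}|^2}{4\pi|{\bf n}|^3H^3}.
\end{equation}
It is traceless, so the finite-size part of $\langle(\nabla\chi)^4\rangle$ is $2\,{\rm tr}M^2$. The eigenvalues of $H^3M$ are $E_{\rm per}(1,-\frac12,-\frac12)$ for the bar and $E_{\rm film}(1,1,-2)$ for the film. The coupling of $(\nabla\chi)^4$ is proportional to $\xi^3$ and is common to both. Both tails therefore decay as $|x|^{-2-3\nu}$, and
\begin{equation}
\lim_{x\to-\infty}\frac{\Delta f_{\rm bar}}{\Delta f_{\rm film}}
=\frac14\left(\frac{E_{\rm per}}{E_{\rm film}}\right)^2=3.530.
\end{equation}
A numerical test needs long bars. A periodic length $L$ multiplies $Z$ by $\sum_n\exp(-n^2L/2\Upsilon A)$ \cite{FP}, so a fixed ratio $L/H$ ceases to be sufficient as $x\to-\infty$.

We now turn to curved walls and derive Eq.~(\ref{Qk}). Conformal maps have long been used to relate flat and spherical walls at the critical point \cite{BE}. To use them away from it we let $t$ vary slowly in space, without changing sign. We keep the dimension $d>2$ general. Define ${\cal E}({\bf r})=\delta F/\delta t({\bf r})$ and, in the bulk, $\Gamma({\bf r}-{\bf r}')=-\delta^2F/\delta t({\bf r})\delta t({\bf r}')$.

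Consider a smooth region $V$. Let $\partial_n$ be the inward normal derivative, and let $K$ be the sum of the principal curvatures, so that $K=\kappa$ in a pore. Through relative order $(\xi/H)^2$, the most general singular free energy is
\begin{equation}
F=\int_V\left[\Phi_b(t)+\frac12B(t)(\nabla t)^2\right]
+\int_{\partial V}\left[\Phi_s(t)+\Phi_\kappa(t)K+w(t)\,\partial_nt\right].
\label{grad}
\end{equation}
A bulk term in $\nabla^2t$ has been integrated by parts. The nonlocal term is of relative order $(\xi/H)^d$ and does not enter.

The first variation about uniform $t$ at a flat wall, with $\delta t\propto z$, identifies $w$. The second variation in the bulk, at second order in the wave number, identifies $B$:
\begin{equation}
w=\int_0^\infty z\,[{\cal E}(z)-{\cal E}_b]\,dz,\qquad
B=\frac{1}{2d}\int r^2\,\Gamma(r)\,d^dr.
\label{wB}
\end{equation}
Both integrals converge in the scaling limit. At short distances ${\cal E}-{\cal E}_b\propto z^{1/\nu-d}$ and $\Gamma\propto r^{2/\nu-2d}$, with $d-1/\nu=1.51$ in three dimensions. At large distances both decay exponentially for $t>0$. For $t<0$ the energy couples to $(\nabla\chi)^2$, and they decay as $z^{-d}$ and $r^{-2d}$.

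Now apply the infinitesimal conformal map $\delta{\bf r}=({\bf b}\cdot{\bf r}){\bf r}-\frac12r^2{\bf b}$. It stretches lengths by $1+\sigma$, where $\sigma={\bf b}\cdot{\bf r}$. By property (i), the singular free energy is unchanged if $t$ is also multiplied by $1-\sigma/\nu$. Each term of Eq.~(\ref{grad}) is invariant for constant $\sigma$, so only the variations proportional to $\nabla\sigma$ matter:
\begin{equation}
\delta K=-(d-1)\,\partial_n\sigma,\qquad
\delta(\nabla t)=-\frac{t}{\nu}\,\nabla\sigma.
\end{equation}
Scaling gives $t^2B\propto|t|^{(d-2)\nu}$, and hence $tB\,\nabla t=\nabla(t^2B)/[(d-2)\nu]$. Since $\nabla^2\sigma=0$, the bulk variation is a total derivative. Collecting all terms on the wall, we find
\begin{equation}
\delta F=\int_{\partial V}\partial_n\sigma
\left[\frac{t^2B}{(d-2)\nu^2}-\frac{tw}{\nu}-(d-1)\Phi_\kappa\right].
\end{equation}
The bracket is a constant times $|t|^{(d-2)\nu}$, and $\delta F$ must vanish for every slowly varying $t({\bf r})$. Therefore
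\begin{equation}
(d-1)\,\Phi_\kappa=-\frac{tw}{\nu}+\frac{t^2B}{(d-2)\nu^2}.
\label{ward}
\end{equation}
In three dimensions $Q_\kappa=\nu(1-\nu)\xi\Phi_\kappa$, and Eq.~(\ref{Qk}) follows. The second moment of $\Gamma$ is the quantity that appears in the Adler-Zee formula for the response of a bulk system to curvature \cite{AZ}. Here it contributes in flat space, through the wall.

Equation (\ref{ward}) fixes the sign of the curvature term above $T_\lambda$. In the XY model ${\cal E}$ is a positive multiple of the nearest-neighbor correlation $\langle\vec s_i\cdot\vec s_j\rangle$. By Ginibre's inequality \cite{GIN}, any two such bond variables have nonnegative covariance. Thus $\Gamma\ge0$, and removing bonds to create a free wall lowers ${\cal E}$. Both terms in Eq.~(\ref{Qk}) are then positive, so $Q_\kappa^+>0$.

Two independent checks of Eq.~(\ref{ward}) are available. The first is the free field in $d=3$, with $t=m^2$ and $\nu=1/2$. There ${\cal E}-{\cal E}_b=-e^{-2mz}/8\pi z$ and $\Gamma=e^{-2mr}/(4\pi r)^2$, which gives
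\begin{equation}
\Phi_\kappa=\frac{m}{16\pi}+\frac{m}{48\pi}=\frac{m}{12\pi}.
\label{free}
\end{equation}
The same value follows directly from the constant term $\oint\kappa\,dl/12\pi$ of the heat trace \cite{VAS}.

The second check is Landau theory in $d=4$ for $t<0$. The profile is $\phi=\phi_0\tanh kz$, with $k^2=|t|/2$ and $\phi_0^2=6|t|/u$. The Fourier transform of $\Gamma$ is $\phi_0^2/(q^2+2|t|)$. Hence $w=-\phi_0^2\ln2/|t|$ and $B=\phi_0^2/4t^2$, so that
\begin{equation}
3\Phi_\kappa=\left(\frac12-2\ln2\right)\phi_0^2.
\label{landau}
\end{equation}
The direct calculation, with volume element $(1-Kz)\,dz$, gives $\Phi_\kappa=-\int z\,\phi'^2dz=-(\frac23\ln2-\frac16)\phi_0^2$, in agreement.

Next we determine $\Phi_{\kappa\kappa}$ in three dimensions. Because this term is local, it suffices to consider a gently corrugated wall. A small displacement $h$ of a flat wall couples to the normal pressure $D$ on it. Apart from contact terms, the second-order change of $F$ is $-\frac12\iint hh\,\langle DD\rangle_c$. The pressure has dimension three, so
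\begin{equation}
\langle D({\bf r})D(0)\rangle_c=\frac{C(r/\xi)}{r^6},\qquad C(0)=C_D,
\end{equation}
with a separate function $C$ on each side of $T_\lambda$. Exactly at a critical point, the relation between $C_D$ and the logarithmic curvature term is due to Herzog, Huang and Jensen \cite{HHJ}. We need in addition the limits $C(\infty)=C_\pm$.

For $t>0$ the correlations decay exponentially, so $C_+=0$. For $t<0$ the fluctuating part of $D$ at large distances is $\frac12(\nabla_\parallel\chi)^2$, up to sign. On a Neumann wall $\langle\chi\chi\rangle=1/2\pi r$. Its matrix of second derivatives along the wall has eigenvalues $2/2\pi r^3$ and $-1/2\pi r^3$. Wick's theorem then gives $C_-=\frac12(4+1)/4\pi^2$, which is Eq.~(\ref{Cpm}).

For a corrugation of wave number $q$, the change of $F$ per unit area is
\begin{equation}
-\pi\,\overline{h^2}\int_a^\infty\frac{dr}{r^5}\,C(r/\xi)\,J_0(qr),
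\end{equation}
where $a$ is a microscopic length and the bar denotes the average along the wall. Split $C$ into $C_\pm$ and $C-C_\pm$. The first part does not depend on $|t|$. The second decays at least as $\xi/r$, so for $q\xi\ll1$ we may expand $J_0$ through its term $(qr)^4/64$. A contact term at this order has a dimensionless, nonsingular coefficient. Since $q^4\overline{h^2}=\overline{\kappa^2}$, we obtain
\begin{equation}
\Phi_{\kappa\kappa}=-\frac{\pi}{64}\int_a^\infty\frac{dr}{r}\,[C(r/\xi)-C_\pm]
=\frac{\pi\nu}{64}\,(C_D-C_\pm)\ln|t|+{\rm const}.
\label{log}
\end{equation}
As a check, the Neumann heat trace contains the term $(5/256)\sqrt{s/\pi}\oint\kappa^2dl$ \cite{VAS}. Inserted in Eq.~(\ref{heat}), it contributes $(5/512\pi)\ln\xi$ to $\Phi_{\kappa\kappa}$, which is the $C_-$ term of Eq.~(\ref{log}).

The terms omitted in Eq.~(\ref{local}) begin with $\xi\oint\kappa^3dl$ and with the wall correction to ${\cal F}_G$. They are of order $\xi/H^2$, up to a logarithm. Differentiating Eq.~(\ref{local}) twice and using $x^2\Delta f=t^2H^3[c(t,H)-c(t,\infty)]$ completes the derivation of Eq.~(\ref{main}).

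For a circular pore of diameter $H$ and a square bar of side $H$ the results are
\begin{align}
x^2\Delta f_{\rm circle}&=4Q_s^\pm y^2+8Q_\kappa^\pm y+\frac{\pi\nu}{4}(C_D-C_\pm)+o(1),
\label{circ}\\
x^2\Delta f_{\rm square}&=4Q_s^\pm y^2+4Q_e^\pm y+o(1).
\label{sq}
\end{align}
The surface terms coincide, which explains why square bars mimic cylindrical pores well in the tails. The $t^{-2}$ term occurs only for the circle, and its amplitude is smaller below $T_\lambda$ by exactly $5\nu/32\pi$. If $g$ is defined for the circle by subtracting the first two terms, the sum rule (\ref{sum1}) is replaced by
\begin{equation}
\int_{-x_0}^{x_0}x\,g(x)\,dx=\frac{5\nu}{32\pi}\ln x_0+O(1),\qquad x_0\to\infty,
\end{equation}
from which $C_D$ has cancelled.

The results so far involve no perturbation theory in $u$. To obtain numbers for $Q_\kappa^+$ and $Q_e^+$ we use the loop expansion at fixed $d=3$ \cite{PAR}. Through two loops,
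\begin{equation}
F={\rm Tr}\ln(-\nabla^2+\tau)+\frac{u}{3}\int G^2,
\end{equation}
where $G$ is the Dirichlet propagator of one component at coincident points. Write $G=G_b+\delta G$, with bulk part $G_b={\rm const}-m/4\pi$. Eliminate $\tau$ in favor of $\mu=m^2=\xi^{-2}=\tau+\frac23uG_b$, which cancels the cross term $G_b\,\delta G$. The wall-dependent part becomes $F_w=W+(u/3)\int(\delta G)^2$, where $dW/d\mu=\int\delta G$. Since $d^2\mu/dt^2=u/24\pi m^3$ to this order,
\begin{equation}
-\frac{\partial_t^2F_w}{(d\mu/dt)^2}
=-\frac{d}{d\mu}\int\delta G-\frac{u}{3}\frac{d^2}{d\mu^2}\int(\delta G)^2
-\frac{u}{24\pi m^3}\int\delta G.
\label{twoloop}
\end{equation}

The terms of order $u$ combine into $-\frac23u\int[\delta G\,\partial_\mu^2G+(\partial_\mu\delta G)^2]$. This integrand is bounded, because $\partial_\mu^2G$ vanishes on the walls. We may therefore evaluate the separate terms with a layer of width $a\to0$ removed. As shown below, their curvature and edge coefficients both take the form
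\begin{equation}
\int\delta G\to\frac{p_1}{m},\qquad \int(\delta G)^2\to p_2\ln m+{\rm const}.
\end{equation}
At the fixed point $t\,d\mu/dt=2\nu\mu$, so Eqs.~(\ref{Qdef}) and (\ref{twoloop}) give
\begin{equation}
Q^+=2\nu^2p_1\left[1-\left(1-\frac{4\pi p_2}{p_1}\right)v+O(v^2)\right],\qquad v=\frac{u}{12\pi m}.
\label{Qgen}
\end{equation}

For the curvature term, Eq.~(\ref{free}) gives $p_1=1/24\pi$. The coefficient of $K$ in $\int(\delta G)^2$ is dimensionless and depends only on $ma$. Its dependence on $m$ is therefore fixed by its logarithmic divergence at the wall, where the mass can be neglected. Inside a sphere of radius $R$, the massless image solution is
\begin{equation}
\delta G=-\frac{R}{4\pi(R^2-r^2)}=-\frac{1}{8\pi z}\left(1+\frac{Kz}{4}+\cdots\right),
\end{equation}
with $z=R-r$ and $K=2/R$. Squaring and multiplying by $1-Kz$ leaves $-K/128\pi^2z$ at first order in $K$. Integration from $a$ to $1/m$ gives $p_2=1/128\pi^2$.

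For a right-angled edge, let $z_1,z_2$ be the distances from the two walls. Put $X_i=2mz_i$, $\rho=(X_1^2+X_2^2)^{1/2}$ and $\eta(X)=e^{-X}/X$. The three images give
\begin{equation}
\delta G=-\frac{m}{4\pi}\,[\eta(X_1)+\eta(X_2)-\eta(\rho)].
\end{equation}
Integrating the last term over the quadrant gives $p_1=1/32$. The edge part of $\int(\delta G)^2$ is
\begin{equation}
\frac{1}{64\pi^2}\iint dX_1dX_2\left[2\eta(X_1)\eta(X_2)-4\eta(X_1)\eta(\rho)+\eta(\rho)^2\right].
\end{equation}
Let $\Lambda=-\ln(2ma)$, and let $\gamma$ be Euler's constant. In the middle term we use $\int_0^\infty\eta(\rho)\,dX_2=K_0(X_1)$, which behaves as $-\ln(X_1/2)-\gamma$ at small $X_1$. Up to constants, the three integrals add to
\begin{equation}
2(\Lambda-\gamma)^2-4\left[\frac{\Lambda^2}{2}+(\ln2-\gamma)\Lambda\right]+\frac{\pi}{2}\Lambda
=\left(\frac{\pi}{2}-4\ln2\right)\Lambda+{\rm const}.
\end{equation}
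Hence $p_2=(4\ln2-\pi/2)/64\pi^2$.

Inserting these values into Eq.~(\ref{Qgen}), we find
\begin{equation}
Q_\kappa^+=\frac{\nu^2}{12\pi}\left[1-\frac{v}{4}+O(v^2)\right],\qquad
Q_e^+=\frac{\nu^2}{16}\left[1-\left(2-\frac{8\ln2}{\pi}\right)v+O(v^2)\right].
\label{Qs}
\end{equation}
The conventionally normalized coupling is $5v/2$, with fixed-point value $1.403$ \cite{GZJ}. Thus $v=0.561$, which gives $Q_\kappa^+\approx0.0103$ and $Q_e^+\approx0.0245$. Expanding $4\nu^2=1+v$ as well gives $0.0094$ and $0.0223$. This spread of about $10\%$ indicates the size of the truncation error, but it is not a bound. The ratio is much more stable:
\begin{equation}
\frac{Q_e^+}{Q_\kappa^+}=\frac{3\pi}{4}\left[1+\left(\frac{8\ln2}{\pi}-\frac74\right)v+O(v^2)\right]\approx2.38.
\end{equation}
Here the two-loop correction is less than $1\%$.

Below $T_\lambda$ we evaluate Eq.~(\ref{ward}) to leading order in $\epsilon=4-d$. At the fixed point $u=24\pi^2\epsilon/5$, so the Landau term (\ref{landau}) is of order $1/\epsilon$, with $\phi_0^2=5|t|/4\pi^2\epsilon$. One fluctuation term has the same order. For $z\ll\xi$ and either sign of $t$, the profile is the critical one, ${\cal E}-{\cal E}_b\simeq-z^{-2+3\epsilon/5}/16\pi^2$. It contributes $-5/48\pi^2\epsilon=-\phi_0^2/12|t|$ to $w$. The integral for $B$ has no such pole. We must therefore add $\pm\phi_0^2/6$ to $3\Phi_\kappa$, with the sign of $t$. For $t>0$ this is the only term of order $1/\epsilon$, and so
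\begin{equation}
\frac{Q_\kappa^-}{Q_\kappa^+}=2-12\ln2+O(\epsilon)=-6.32+O(\epsilon).
\end{equation}
At this order the curvature term reverses sign at $T_\lambda$ and is about six times larger on the superfluid side.

For small $\epsilon$ the large-$y$ expansion also reaches the maximum of the specific heat. The bulk slope $\partial c/\partial\ln|t|$ is $-1/16\pi^2$ above $T_\lambda$ at leading order, and twice that below \cite{BLZ}. The Landau profile gives $\Phi_s=\frac23k\phi_0^2$, and hence $-\Phi_s''=-5\xi/(8\sqrt2\,\pi^2\epsilon)$. The sum of the bulk and surface terms has a maximum at
\begin{equation}
\frac{\xi P}{A}=\frac{2\sqrt2}{5}\,\epsilon+O(\epsilon^2).
\label{peak}
\end{equation}
There $y$ is of order $1/\epsilon$, so the use of the expansion is consistent.

The curvature and edge free energies scale as $|t|^{(d-2)\nu}/\epsilon$, with $(d-2)\nu=1+O(\epsilon)$. They therefore add only $O(y^{-2})$ to the slope, and the next terms add $O(y^{-3}/\epsilon)$. Both are of order $\epsilon^2$. Through next-to-leading order, then, this maximum depends on the pore only through $P/A$. This gives a controlled basis to the bulk-plus-surface model of Ref.~\cite{GCB}.

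To make contact with helium we measure $H$ in \AA{} and use $\xi_0=1.422$~\AA{} \cite{HAS1}. The scaling functions are multiplied by $k_BV_m/\mbox{\AA}^3=378$~J/(mol\,K), where $V_m$ is the molar volume. For square channels the sum rule (\ref{sum1}) becomes
\begin{equation}
\int_{-\infty}^\infty x\,g(x)\,dx=83.5\ {\rm J/(mol\,K)}.
\end{equation}
Equation (\ref{Qs}) gives $4Q_e^+-8Q_\kappa^+\approx0.015$. By Eqs.~(\ref{circ}) and (\ref{sq}), for large positive $x$,
\begin{equation}
f_1^{\rm square}(x)-f_1^{\rm circle}(x)\approx4\,x^{\nu-2}\ {\rm J/(mol\,K)}.
\end{equation}
This is the leading correction needed in that range when simulations of bars are compared with cylindrical pores. The measured peak position $x\approx-23.1$ quoted in Ref.~\cite{SM} corresponds to $\xi P/A=0.69$, while Eq.~(\ref{peak}) gives $0.57$ at $\epsilon=1$. This last comparison is only a rough check.

In conclusion, we have extended the description of the specific heat in pores from one simulated cross section to all smooth cross sections in the regime $H\gg\xi$. Through two orders beyond the surface term, the scaling function is fixed exactly by bulk and flat-wall quantities. For square bars the whole function obeys the exact sum rule (\ref{sum1}). We have not obtained a pointwise formula near the peak in three dimensions, where simulations are still needed, and we have not evaluated $Q_e^-$ or $C_D$. Our numbers for $Q_\kappa^\pm$ and $Q_e^+$ are low-order estimates. Equation (\ref{Qk}) allows $Q_\kappa^\pm$ to be computed accurately on a cubic lattice, without representing a curved wall.

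\begin{thebibliography}{99}
\bibitem{CHPV} M. Campostrini, M. Hasenbusch, A. Pelissetto, and E. Vicari, Phys. Rev. B {\bf 74}, 144506 (2006).
\bibitem{FB} M. E. Fisher and M. N. Barber, Phys. Rev. Lett. {\bf 28}, 1516 (1972).
\bibitem{RG} R. Schmolke, A. Wacker, V. Dohm, and D. Frank, Physica B {\bf 165\&166}, 575 (1990); M. Krech and S. Dietrich, Phys. Rev. A {\bf 46}, 1886 (1992); U. Mohr and V. Dohm, Physica B {\bf 284--288}, 43 (2000).
\bibitem{SM95} N. Schultka and E. Manousakis, Phys. Rev. Lett. {\bf 75}, 2710 (1995).
\bibitem{NM} K. Nho and E. Manousakis, arXiv:cond-mat/0305500.
\bibitem{HAS1} M. Hasenbusch, arXiv:0904.1535.
\bibitem{SM} N. Schultka and E. Manousakis, J. Low Temp. Phys. {\bf 111}, 783 (1998); arXiv:cond-mat/9811251.
\bibitem{LCS} J. A. Lipa, M. Coleman, and D. A. Stricker, J. Low Temp. Phys. {\bf 124}, 443 (2001).
\bibitem{KMG} M. O. Kimball, K. P. Mooney, and F. M. Gasparini, Phys. Rev. Lett. {\bf 92}, 115301 (2004); F. M. Gasparini, M. O. Kimball, K. P. Mooney, and M. Diaz-Avila, Rev. Mod. Phys. {\bf 80}, 1009 (2008).
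\bibitem{PRIV} V. Privman, Phys. Rev. B {\bf 38}, 9261 (1988). For an $\epsilon$ expansion in finite systems with Dirichlet walls see E. Eisenriegler, Z. Phys. B {\bf 61}, 299 (1985).
\bibitem{HED} A. Hanke, E. Eisenriegler, and S. Dietrich, Phys. Rev. E {\bf 59}, 6853 (1999).
\bibitem{HL} P. Hasenfratz and H. Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990); H. Li and M. Kardar, Phys. Rev. Lett. {\bf 67}, 3275 (1991).
\bibitem{AW} J. Ambj{\o}rn and S. Wolfram, Ann. Phys. (N.Y.) {\bf 147}, 1 (1983).
\bibitem{HAS2} M. Hasenbusch, arXiv:0907.2847.
\bibitem{FP} M. E. Fisher and V. Privman, Phys. Rev. B {\bf 32}, 447 (1985).
\bibitem{BE} T. W. Burkhardt and E. Eisenriegler, J. Phys. A {\bf 18}, L83 (1985).
\bibitem{AZ} A. Zee, Phys. Rev. D {\bf 23}, 858 (1981); S. L. Adler, Rev. Mod. Phys. {\bf 54}, 729 (1982).
\bibitem{GIN} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{VAS} D. V. Vassilevich, Phys. Rep. {\bf 388}, 279 (2003).
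\bibitem{HHJ} C. P. Herzog, K.-W. Huang, and K. Jensen, Phys. Rev. Lett. {\bf 120}, 021601 (2018).
\bibitem{PAR} G. Parisi, J. Stat. Phys. {\bf 23}, 49 (1980).
\bibitem{GZJ} R. Guida and J. Zinn-Justin, J. Phys. A {\bf 31}, 8103 (1998).
\bibitem{BLZ} E. Br\'ezin, J. C. Le Guillou, and J. Zinn-Justin, Phys. Lett. A {\bf 47}, 285 (1974). The ratio of the bulk amplitudes above and below the transition is $N/4+O(\epsilon)$ for $N$ components.
\bibitem{GCB} F. M. Gasparini, T. Chen, and B. Bhattacharyya, Phys. Rev. B {\bf 23}, 5797 (1981).
\end{thebibliography}

\end{document}
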